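# An explicit subadditive bijection of the positive reals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page elementary proof of Leonetti's theorem that there is a subadditive bijection $f$ of $(0,\infty)$ with $\liminf_{x\to0}f(x)=0$ and $\limsup_{x\to0}f(x)=1$. The original proof uses transfinite recursion. Our map is given by a three-line formula and does not need the axiom of choice. It is Borel measurable and equals $x+1$ almost everywhere.

## 1. Introduction

A function $f:(0,\infty)\to(0,\infty)$ is *subadditive* if $f(x+y)\le f(x)+f(y)$ for all $x,y>0$. Matkowski and Świątkowski proved that a subadditive bijection of $(0,\infty)$ that tends to $0$ at the origin is a homeomorphism [4, Corollary 2]. They also gave two kinds of discontinuous subadditive bijections:

- one with lower limit $0$ and upper limit $\infty$ at the origin [3, Example 1];
- one with positive lower limit and finite upper limit [4, Theorem 2].

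They asked in [4] whether the lower limit can be $0$ while the upper limit is positive and finite. Leonetti first found such a map on the positive rational cone generated by any infinite $\mathbb Q$-linearly independent set of positive reals [1, Theorem 1.7]. He then answered the question itself.

**Theorem** (Leonetti [2, Theorem 1.2]). *There is a subadditive bijection $f:(0,\infty)\to(0,\infty)$ such that*
$$\liminf_{x\to0}f(x)=0\qquad\text{and}\qquad\limsup_{x\to0}f(x)=1.$$

The proof in [2] is the only earlier one we know. It takes $f(x)=x+|T(x)|/(1+|T(x)|)$, where the additive function $T$ is built by a transfinite recursion of length continuum. Two extension propositions preserve injectivity during the recursion. They are proved by a case analysis of identities between rational functions.

**What is new.** Section 2 proves the full theorem by a direct construction. It uses no recursion, additive function, Hamel basis or cardinality argument, and it quotes no result beyond the existence and uniqueness of digit expansions. Section 3, which is not needed for the theorem, shows that our example is Borel, whereas the one in [2] is not Lebesgue measurable. It also recovers the additional strict bounds noted in [2].

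**The idea.** Let $S\subset(0,\infty)$ be closed under addition and periodic with period $1$. The map equal to $x$ on $S$ and to $x+1$ off $S$ is subadditive and injective, but it misses some values in $(0,1]$. At points of $S$ that are not sums of two points of $S$, we can raise the value by any amount up to $1$ without losing subadditivity. We choose $S$ with enough such points to supply the missing values.

Raising the identity map on generators also appears in [1]. The proof of part (i) of the lemma below is the classical irrationality argument of Fourier and Liouville. The use of sparse series to rule out relations among continuum many numbers goes back at least to von Neumann [5].

## 2. Proof of the theorem

Let $C\subset(0,1)$ be the set of all numbers
$$\sum_{n\ge m}d_n10^{-n^2},\qquad\text{where } m\ge1\text{ and every }d_n\in\{2,3\}.$$
Let $I$ be the set of all **positive** numbers of the form
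$$\ell+c_1+\dots+c_k,\qquad\text{where }\ell\in\mathbb Z,\quad k\ge2,\quad c_1,\dots,c_k\in C.$$
The $c_i$ need not be distinct.

**Lemma.**

(i) *$C\cap I=\varnothing$.*

(ii) *There is an injection $j:(0,1]\to C$ with $j(t)\le t$ for all $t$.*

*Proof.* (i) Let $k\ge2$ and $c,c_1,\dots,c_k\in C$. We must show that $z=c_1+\dots+c_k-c$ is not an integer. Adding termwise gives $z=\sum_{n\ge1}a_n10^{-n^2}$ with integers $a_n$ such that $1\le 2k-3\le a_n\le3k$ for all large $n$. For large $N$, the number $10^{N^2}z$ is therefore an integer plus a tail satisfying
$$0<\sum_{n>N}a_n10^{N^2-n^2}\le 3k\sum_{i>2N}10^{-i}<1 .$$
Hence $z\notin\mathbb Z$.

(ii) Write the nonterminating binary expansion of $t$ as $t=\sum_{n\ge m}\varepsilon_n2^{-n}$, where $m\ge1$ and $\varepsilon_m=1$. Put
$$j(t)=\sum_{n\ge m}(2+\varepsilon_n)10^{-n^2}.$$
The decimal digits of $j(t)$ determine $t$, and $j(t)<4\cdot10^{-m^2}<2^{-m}\le t$. ∎

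**The map.** Put
$$D=j\big((0,1]\setminus I\big),\qquad S=I\cup\big(D+\{0,1,2,\dots\}\big),$$
and define, for $x>0$,
$$
f(x)=\begin{cases}
j^{-1}(x)&\text{if }x\in D,\\
x&\text{if }x\in S\setminus D,\\
x+1&\text{if }x\notin S.
\end{cases}
$$
Every element of $S$ is an integer plus a sum of at least one element of $C$. Also $D\subset C$ is disjoint from $I$, by (i). Thus
$$S+S\subset I\subset S\setminus D. \tag{1}$$
For $x\in D$ we have $x\le j^{-1}(x)\le1$, by (ii). Thus
$$x\le f(x)\le x+1\qquad\text{for all }x>0. \tag{2}$$

**Subadditivity.** If $x,y\in S$, then (1) and (2) give
$$f(x+y)=x+y\le f(x)+f(y).$$
Otherwise we may assume that $x\notin S$, and (2) gives
$$f(x+y)\le (x+1)+y\le f(x)+f(y).$$

**Bijectivity.** For $x>0$ we have $x\in S$ if and only if $x+1\in S$. Indeed, $I$ has this property by definition, and $D+\{0,1,2,\dots\}$ has it because $D\subset(0,1)$. So $f$ maps each set in the left column bijectively onto the set in the right column:

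| Set | Rule | Image |
|---|---|---|
| $D$ | $j^{-1}(x)$ | $(0,1]\setminus I$ |
| $(0,1]\cap I$ | $x$ | $(0,1]\cap I$ |
| $(1,\infty)\cap S$ | $x$ | $(1,\infty)\cap S$ |
| $(0,\infty)\setminus S$ | $x+1$ | $(1,\infty)\setminus S$ |

The first two sets on the left partition $(0,1]\cap S$, so the left column partitions $(0,\infty)$. So does the right column. Hence $f$ is a bijection of $(0,\infty)$.

**The limits.** By (2), the lower and upper limits at $0$ both lie in $[0,1]$. Let $c\in C$. Then $2c\in I$. Also $c/2\notin S$, since otherwise $c\in S+S\subset I$, contrary to (i). Therefore
$$f(2c)=2c\qquad\text{and}\qquad f(c/2)=1+c/2 .$$
As $C$ contains arbitrarily small numbers, the lower limit is $0$ and the upper limit is $1$. This proves the theorem. ∎

## 3. Two complements

**Proposition 1.** *The map $f$ is Borel measurable, and $f(x)=x+1$ for Lebesgue almost every $x>0$.*

*Proof.* For each fixed $m$, the numbers in the definition of $C$ form a compact set. Finite sums of compact sets are compact, so $I$ is a countable union of compact sets.

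Binary and decimal digits are Borel functions. Hence $j$ is Borel, and so is the function
$$h(x)=\sum_{\substack{n\ge1\\ \lfloor10^{n^2}x\rfloor\equiv3\ (\mathrm{mod}\ 10)}}2^{-n}.$$
Since $h(j(t))=t$ for all $t\in(0,1]$, we have
$$D=\{x>0:\ h(x)\in(0,1]\setminus I\ \text{ and }\ j(h(x))=x\},$$
and $f=h$ on $D$. Thus $D$, $S$ and $f$ are Borel.

A sum of $k\ge1$ elements of $C$ has the form $\sum_{n\ge1} a_n10^{-n^2}$ with $a_n\in\{0,\dots,3k\}$. By specifying $a_1,\dots,a_N$, we cover the set of these sums by $(3k+1)^N$ intervals of length $k10^{-N^2}$. The total length tends to $0$ as $N\to\infty$, so this set is null. Countably many translates of such sets cover $S$. Hence $S$ is null. ∎

By contrast, the map $x+|T(x)|/(1+|T(x)|)$ of [2] is not Lebesgue measurable. If it were, $|T|$ would be measurable, and so bounded on some set $E$ of positive measure. By Steinhaus's theorem, $E-E$ contains a neighbourhood of $0$. The additive function $T$ would then be bounded near $0$, hence continuous, and the map would tend to $0$ at the origin.

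Leonetti also notes in [2, Section 3] that the upper limit can be any positive number, and that his example satisfies (2) with strict inequalities. Both refinements follow from our example by composition.

**Proposition 2.** *For every $L>0$ there is a Borel subadditive bijection $g$ of $(0,\infty)$ such that $x<g(x)<x+L$ for all $x>0$, and*
$$\liminf_{x\to0}g(x)=0,\qquad\limsup_{x\to0}g(x)=L.$$

*Proof.* The function $\varphi(u)=u+\min(u,1/u)$ is an increasing homeomorphism of $(0,\infty)$. Since $\varphi(u)/u$ is nonincreasing,
$$\varphi(u+v)=u\,\frac{\varphi(u+v)}{u+v}+v\,\frac{\varphi(u+v)}{u+v}\le\varphi(u)+\varphi(v).$$
Hence $F=\varphi\circ f$ is a Borel subadditive bijection, with lower limit $0$ and upper limit $\varphi(1)=2$ at the origin. By (2),
$$x<\varphi(x)\le F(x)\le\varphi(x+1)<x+2 .$$
Now take $g(x)=\frac L2\,F(2x/L)$. ∎

## References

[1] P. Leonetti, *Can a small Gaussian perturbation break subadditivity?*, arXiv:2509.11432 (2025).

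[2] P. Leonetti, *Subadditive bijections on the positive reals*, arXiv:2609.35851 (2026).

[3] J. Matkowski and T. Świątkowski, *Quasi-monotonicity, subadditive bijections of $\mathbb R_+$, and characterization of $L^p$-norm*, J. Math. Anal. Appl. **154** (1991), 493–506.

[4] J. Matkowski and T. Świątkowski, *On subadditive functions*, Proc. Amer. Math. Soc. **119** (1993), 187–197.

[5] J. von Neumann, *Ein System algebraisch unabhängiger Zahlen*, Math. Ann. **99** (1928), 134–141.
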